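# The automorphisms of affine fusion categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gannon classified the automorphisms of the affine fusion rings. Edie-Michell strengthened this to a classification of the autoequivalences of the underlying tensor categories in types A, B, C and G, and left types D, E and F open. We complete the classification for all simple Lie algebras at all positive integer levels. In particular, the braided autoequivalence group is always the group of twist-preserving fusion ring automorphisms. The main tools are an inequality for subsystems of the Knizhnik–Zamolodchikov equation and a holomorphic vertex operator algebra of central charge 32.

## 1. Introduction

Let $\mathfrak g$ be a simple Lie algebra with weight lattice $P$ and root lattice $Q$. We use Bourbaki's numbering of the fundamental weights $\omega_i$, and long roots have norm 2. For $k\ge1$ put
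$$\kappa=k+h^\vee,\qquad C(\lambda)=(\lambda,\lambda+2\rho),\qquad h_\lambda=C(\lambda)/2\kappa,\qquad \theta_\lambda=e^{2\pi ih_\lambda}.$$

Let $\mathcal C=\mathcal C(\mathfrak g,k)$ be the module category of the affine vertex operator algebra (VOA) $L_k(\mathfrak g)$. It is a unitary modular tensor category [HL, H, T], with braiding $c$ and twists $\theta_\lambda$. We name its simple objects by their weights $\lambda\in P_+^k$. It is faithfully graded by $P/Q$, with trivial component $\mathcal C_0$.

Let $\mathcal A$ be the group of permutations of $P_+^k$ that preserve the fusion coefficients, and let $\mathcal A_\theta$ be the subgroup that also preserves twists. Isomorphism classes of tensor and braided autoequivalences form groups, with homomorphisms
$$\operatorname{Aut}^\otimes(\mathcal C)\to\mathcal A,\qquad \operatorname{Aut}^{\rm br}(\mathcal C)\to\mathcal A_\theta .$$
Elements of the kernels are called *soft*. A general modular category can have nontrivial soft braided autoequivalences [D].

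### Previous results

Gannon [G] computed $\mathcal A$. The subgroup $\mathcal A_\theta$ consists of the automorphism modular invariants, classified in [GRW]. Neshveyev and Tuset [NT] showed that the soft group of $\operatorname{Rep}U_q\mathfrak g$ is $H^2(P/Q,\mathbb C^\times)$ when $q$ is not a root of unity.

The best result I know for $\mathcal C(\mathfrak g,k)$ is Edie-Michell's computation of both autoequivalence groups in types A, B, C and G [EM]. He identifies two obstacles in the other types. There was no method for computing the soft group. There was also no construction of the exceptional autoequivalences for $D_r$ at level 2 or $F_4$ at level 4. He calls the latter "completely mysterious".

### New results

**Theorem 1.** For every $\mathfrak g$ and $k$, every soft braided autoequivalence of $\mathcal C(\mathfrak g,k)$ is trivial. The group of soft tensor autoequivalences is $H^2(P/Q,\mathbb C^\times)$. This is $\mathbb Z_2$ for $D_r$ with $r$ even, and is trivial otherwise.

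**Theorem 2.** For every $\mathfrak g$ and $k$, the map $\operatorname{Aut}^{\rm br}(\mathcal C)\to\mathcal A_\theta$ is an isomorphism. In types D, E and F, an element $\pi\in\mathcal A$ fails to lift to a tensor autoequivalence in exactly the following cases.

1. $D_r$ with $r\equiv2\pmod 4$ and $k$ odd, when $\pi$ moves $k\omega_1$.
2. $D_r$ with $r>4$ and $k=2$, when $\pi(\mathbb C^{2r})=\Lambda^m\mathbb C^{2r}$ with $m^2\not\equiv1\pmod{2r}$.
3. $E_7$ at level 3 or $E_8$ at level 5, when $\pi\ne1$.
4. $F_4$ at level 4, when $\pi$ has order 4.

**Theorem 3.** There is a holomorphic VOA of central charge 32 whose weight-one Lie algebra is $\mathfrak f_4\oplus\mathfrak f_4$, with both summands at level 4. The category $\mathcal C(F_4,4)$ has a braid-reversing autoequivalence.

The statements about types A, B, C and G are due to [EM]. Our proof of Theorem 1 covers all types and is independent of [EM] and [G]. The proof of Theorem 2 uses both papers.

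By [ENO], Theorem 2 implies that every automorphism modular invariant of a simple affine algebra is realised by exactly one invertible module category. In types E and F, Theorems 1 and 2 applied to Gannon's list give the following groups. Both groups are trivial in all unlisted cases.

| Case | $\operatorname{Aut}^\otimes$ | $\operatorname{Aut}^{\rm br}$ |
|---|---|---|
| $E_6$, $k\le2$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| $E_6$, $k\equiv0 \bmod 3$ | $\mathbb Z_6$ | $\mathbb Z_2$ |
| $E_6$, other $k$ | $\mathbb Z_2^2$ | $\mathbb Z_2^2$ |
| $E_7$, $k\equiv0\bmod4$ | $\mathbb Z_2$ | $1$ |
| $E_7$, $k\equiv2\bmod4$, $k>2$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| $E_8$, $k=4$, and $F_4$, $k=3$ | $\mathbb Z_2$ | $\mathbb Z_2$ |
| $F_4$, $k=4$ | $\mathbb Z_2$ | $1$ |

## 2. A four-point inequality

Write $E_X(\lambda,\nu)=\operatorname{Hom}(X\otimes\lambda,\nu)$. The space $H=\operatorname{Hom}(\lambda_1\otimes\lambda_2\otimes\lambda_3,\lambda_4)$ has three decompositions:
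$$\begin{aligned}
H&\cong\textstyle\bigoplus_\eta E_{\lambda_2}(\lambda_3,\eta)\otimes E_{\lambda_1}(\eta,\lambda_4)&&\text{(channel 23)},\\
H&\cong\textstyle\bigoplus_\eta E_{\lambda_1}(\lambda_3,\eta)\otimes E_{\lambda_2}(\eta,\lambda_4)&&\text{(channel 13)},\\
H&\cong\textstyle\bigoplus_\eta E_{\lambda_1}(\lambda_2,\eta)\otimes E_{\eta}(\lambda_3,\lambda_4)&&\text{(channel 12)}.
\end{aligned}$$
The second uses the braiding of $\lambda_1$ with $\lambda_2$. Let $D_{ij}\in\operatorname{End}H$ act by $C(\eta)$ on the $\eta$-summand of channel $ij$.

**Lemma 4.** If a subspace $H'\subseteq H$ is stable under $D_{12}$, $D_{13}$ and $D_{23}$, then
$$\operatorname{tr}_{H'}(D_{12}+D_{13}+D_{23})\le \dim H'\cdot\sum_{i=1}^4C(\lambda_i).$$

This is a form of the classical Fuchs relation. For $H'=H$ it expresses the nonnegativity of the degree of a conformal block bundle [F].

*Proof.* Write $h_i=h_{\lambda_i}$. By the construction of $\mathcal C$ in [HL], an element $\xi\in H$ is a sum of products of intertwining operators. Restricting to lowest-weight vectors $v_i$ gives a function
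$$\Phi_\xi(z)=\sum\langle v_4,\mathcal Y(v_1,1)\mathcal Y'(v_2,z)v_3\rangle\qquad(0<z<1),$$
with values in a finite-dimensional space of multilinear forms.

The map $\xi\mapsto\Phi_\xi$ is injective, because the commutator formula for currents recovers all matrix coefficients from these ones. Each $\Phi_\xi$ solves the Knizhnik–Zamolodchikov equation, a first-order linear system on $\mathbb C\setminus\{0,1\}$.

The associator re-expands $\Phi_\xi$ as an iterate near $z=1$. The braiding continues it through a half-plane to a product in the opposite order for $z>1$. Hence, if $\xi$ lies in the $\eta$-summand of channel 23, 12 or 13, then $\Phi_\xi$ is respectively
$$z^{h_\eta-h_2-h_3},\qquad(1-z)^{h_\eta-h_1-h_2},\qquad z^{h_4-h_2-h_\eta}$$
times a function holomorphic at $0$, $1$ or $\infty$.

Let $\xi_1,\dots,\xi_n$ be a basis of $H'$, and put $\Psi=\Phi_{\xi_1}\wedge\dots\wedge\Phi_{\xi_n}$. Independent solutions of a first-order system are pointwise independent, so $\Psi\ne0$. A change of basis only rescales $\Psi$, so we may compute it in an eigenbasis of each $D_{ij}$ in turn. Set $t_{ij}=\operatorname{tr}_{H'}D_{ij}/2\kappa$ and
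$$a=t_{23}-n(h_2+h_3),\qquad b=t_{12}-n(h_1+h_2),\qquad e=n(h_4-h_2)-t_{13}.$$
Then $z^{-a}(1-z)^{-b}\Psi$ is single-valued, entire and nonzero, and is $O(|z|^{e-a-b})$ at infinity. Liouville's theorem gives $e-a-b\ge0$, which is the claim. ∎

## 3. Proof of Theorem 1

### 3.1. Set-up

A soft autoequivalence is the identity functor together with natural automorphisms $J_{X,Y}$ of $X\otimes Y$. These satisfy $J_{\mathbf 1,X}=J_{X,\mathbf 1}=1$ and
$$J_{X\otimes Y,Z}(J_{X,Y}\otimes1)=J_{X,Y\otimes Z}(1\otimes J_{Y,Z}).\tag{1}$$
It is braided if $c_{X,Y}J_{X,Y}=J_{Y,X}c_{X,Y}$. We assume this until §3.6.

The family $J$ acts on each $E_X(\lambda,\nu)$ by precomposition. It acts on $H$ through (1), compatibly with all three channel decompositions. Call a space *fixed* if $J$ acts on it as the identity.

A *gauge* is a function $f:P_+^k\to\mathbb C^\times$ with $f(0)=1$. It replaces $J$ by an isomorphic tensor structure, multiplying the action on $E_X(\lambda,\nu)$ by $f(X)f(\lambda)/f(\nu)$. We must find a gauge in which $J=1$. We use two facts.

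**Duality.** If $\operatorname{Hom}(X^*\otimes X,\mathbf 1)$ is fixed, then $E_X(\lambda,\nu)$ and $E_{X^*}(\nu,\lambda)$ are dual $J$-modules. Indeed, their Frobenius pairing is the inclusion of their tensor product in $\operatorname{Hom}(X^*\otimes X\otimes\lambda,\lambda)$, followed by projection to the unit summand of channel 12.

**Fusion rule.** Let $X$ be minuscule or the highest short root, and let $\lambda\ne\nu$ lie in $P_+^k$. By the Kac–Walton formula, $E_X(\lambda,\nu)$ is a line if $\nu-\lambda$ is Weyl conjugate to $X$, and is zero otherwise. For minuscule $X$, also $E_X(\lambda,\lambda)=0$.

For $E_6,E_7,E_8$ at level 1 the category is pointed. Then $J$ is a symmetric 2-cocycle on an abelian group, and hence a coboundary. We exclude these cases until §3.6.

Define a set $\mathcal G\subset P_+^k$ as follows.

- In classical types, $\mathcal G=\{V,V^*\}$, where $V=\omega_1$ is the vector representation. We treat $A_1$ as $C_1$, and take $r\ge3$ for $B_r$ and $r\ge4$ for $D_r$.
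- In exceptional types, $\mathcal G$ consists of the highest short root $V$ and the minuscule weights.

### 3.2. The initial gauge

We first arrange that
$$E_X(Y,U)\text{ is fixed for all }X,Y\in\mathcal G,\ U\in\mathcal G\cup\{0\}.\tag{B}$$

In type $A_{N-1}$, put $\omega_0=\omega_N=0$. We fix all the lines $E_V(\omega_j,\omega_{j+1})$. The equations for this determine each $f(\omega_j)$ from $f(V)$ and prescribe $f(V)^N$, so they can be solved. This gives (B).

In the other types, first fix $\operatorname{Hom}(X^*\otimes X,\mathbf 1)$ for $X\in\mathcal G$. This gives (B) in types B, C and D. The sign of $f(V)$ remains free.

For $G_2,F_4,E_8$, the only remaining space is $E_V(V,V)$. It is self-dual of dimension at most one, so $J$ acts on it by $\pm1$. Choose the sign of $f(V)$ to fix it.

For $B_r,E_6,E_7$, take a minuscule weight $M$ and a gauge in which $\operatorname{Hom}(M^*\otimes M,\mathbf 1)$ is fixed. Channel 23 writes $\operatorname{Hom}(M^*\otimes M\otimes\lambda,\lambda)$ as a sum of tensor products of dual lines, so this space is fixed. In channel 12 it contains $E_{M^*}(M,V)\otimes E_V(\lambda,\lambda)$, whose first factor is a line. Thus $J$ acts on all the spaces $E_V(\lambda,\lambda)$ by one scalar. By duality that scalar is $\pm1$. Choosing the sign of $f(V)$ gives
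$$E_V(\lambda,\lambda)\text{ is fixed for every }\lambda.\tag{2}$$

By duality and braiding, (2) gives all of (B) for $E_7$. For $E_6$ it leaves only $E_M(M,M^*)$ and its dual. The gauge $f(M)=t$, $f(M^*)=t^{-1}$ multiplies the action on this line by $t^3$, so we can fix it too.

### 3.3. Propagation

Call a pair $\{\lambda,\nu\}$ *good* if $E_X(\lambda,\nu)$ is fixed for every $X\in\mathcal G$. By duality, this condition is symmetric. Call $\lambda$ and $\nu$ *adjacent* if one of these spaces is nonzero.

Choose a total order $\prec$ on $P_+^k$ along which $C$ is nondecreasing. Choose $\delta$ such that
$$C(X)+C(Y)-C(U)\le\delta$$
whenever $X,Y\in\mathcal G$ and $U\notin\mathcal G\cup\{0\}$ occurs in $X\otimes Y$. For a given $\nu$, call $d(\lambda)=C(\nu)-C(\lambda)$ the *drop* to $\lambda$.

**Lemma 5.** Assume (B), and assume that all pairs with both members $\prec\nu$ are good. Suppose that $E_X(\mu,\nu)$ is nonzero and fixed for some $X\in\mathcal G$ and $\mu\prec\nu$.

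(a) If $\lambda\prec\nu$ and $d(\mu)+d(\lambda)>\delta$, then $\{\lambda,\nu\}$ is good.

(b) If $d(\mu)>\delta$, then $\{\lambda,\nu\}$ is good for every $\lambda\preceq\nu$.

*Proof.* (a) Suppose that $E_Y(\nu,\lambda)$ is not fixed, with $Y\in\mathcal G$. Put
$$H=\operatorname{Hom}(Y\otimes X\otimes\mu,\lambda),\qquad H'=(J-1)H.$$
The $\nu$-summand of channel 23 shows that $H'\ne0$. Since $J$ commutes with each $D_{ij}$, Lemma 4 applies to $H'$.

In channels 23 and 13, the summands with $\eta\prec\nu$ are fixed. So the eigenvalues of $D_{23}$ and $D_{13}$ on $H'$ are at least $C(\nu)$.

In channel 12, the summands with $\eta\in\mathcal G\cup\{0\}$ are fixed, by (B) and the goodness of $\{\mu,\lambda\}$. So the eigenvalues of $D_{12}$ on $H'$ are at least $C(X)+C(Y)-\delta$.

Lemma 4 now gives $2C(\nu)-\delta\le C(\mu)+C(\lambda)$, contrary to the hypothesis.

(b) Part (a) handles every $\lambda\prec\nu$. Once those pairs are known to be good, the same proof applies to $\lambda=\nu$. ∎

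### 3.4. The induction

We show by induction on $\nu$ that, in a suitable gauge, all pairs with both members $\preceq\nu$ are good.

If $\nu\notin\mathcal G\cup\{0\}$, we may choose $f(\nu)$ to fix any one line $E_X(\mu,\nu)$ with $\mu\prec\nu$. This does not disturb (B), (2) or the earlier pairs. If $\nu\in\mathcal G$, we take $\mu=0$, for which the line is already fixed. So the inductive step is complete whenever we find such an adjacent weight $\mu$ with drop greater than $\delta$.

**Exceptional types.** Put $\omega_0=0$. In the table, $p(i)=0$ exactly when $\omega_i\in\mathcal G$. Otherwise $b_i=\omega_i-\omega_{p(i)}$ is a positive root conjugate to $V$. For $p(i)=0$, put $b_i=\omega_i$.

| Type | $C(\omega_1),\dots,C(\omega_r)$ | $p(1),\dots,p(r)$ | $\delta$ |
|---|---|---|---|
| $G_2$ | 4, 8 | 0, 1 | 0 |
| $F_4$ | 18, 36, 24, 12 | 4, 3, 4, 0 | 6 |
| $E_6$ | 52/3, 24, 100/3, 48, 100/3, 52/3 | 0, 0, 6, 2, 1, 0 | 44/3 |
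| $E_7$ | 36, 105/2, 72, 108, 165/2, 56, 57/2 | 0, 7, 1, 3, 2, 1, 0 | 39/2 |
| $E_8$ | 96, 144, 196, 300, 240, 180, 120, 60 | 8, 1, 2, 5, 6, 7, 8, 0 | 24 |

Here $\delta=2\max_{\mathcal G}C-\min_{U\notin\mathcal G\cup\{0\}}C(U)$. The minimum can be read from the table, because $C(\alpha+\beta)\ge C(\alpha)+C(\beta)$ for dominant weights.

Write $\nu=\omega_i+\eta$ with $\eta$ dominant, and put $\mu=\nu-b_i$. Then $\mu\in P_+^k$ is adjacent to $\nu$, and
$$d(\mu)=C(\omega_i)-C(\omega_{p(i)})+2(\eta,b_i)\ge C(\omega_i)-C(\omega_{p(i)}).$$
The right side exceeds $\delta$ except for $F_4$ with $i=1$. That choice is needed only for $\nu=n\omega_1$, where the drop is $4+2n$. This leaves $\nu=\omega_1$. Its only adjacent weight $\preceq\nu$ is $\omega_4$, so the choice of $f(\nu)$ suffices.

**Type $C_r$.** We can take $\delta=1$. Regard $\nu$ as a partition and remove a box from its last nonzero row $j$. The drop is $\nu_j+r-j+\frac12>1$.

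**Types $B_r$ and $D_r$.** For $\mathfrak{so}_N$, use orthonormal coordinates, so that $C(\nu)=\sum_i\nu_i(\nu_i+N-2i)$. We can take $\delta=2$. If $\nu_j>|\nu_{j+1}|$ for some $j<r$, then $\nu-\epsilon_j$ has drop $2\nu_j+N-2j-1\ge3$.

Otherwise $\nu=(n,\dots,n,\pm n)$. It has at most one adjacent weight $\prec\nu$, and we fix that line using $f(\nu)$. The space $E_V(\nu,\nu)$ is zero in type D, and is fixed by (2) in type B.

**Type $A_{N-1}$.** We can take $\delta=2+2/N$. If $\nu=\omega_j$, its earlier adjacent weights are among $\omega_{j\pm1}$. These pairs are good by §3.2, and we leave $f(\nu)$ unchanged.

Otherwise, let $\ell\ge2$ be the sum of the Dynkin labels of $\nu$. Let $j\le j'$ be the first and last positions of a nonzero label. The adjacent weights $\nu-\omega_j+\omega_{j-1}$ and $\nu-\omega_{j'}+\omega_{j'+1}$ have drops summing to
$$2(\ell+j'-j)+2/N.$$
One of these drops exceeds $\delta$ unless $\nu=2\omega_j$. In that case they are the only possible adjacent weights $\preceq\nu$, and their drops sum to more than $\delta$. The choice of $f(\nu)$ and Lemma 5(a) finish the step.

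### 3.5. End of the braided case

We now have $J_{X,Y}=1$ for all $X\in\mathcal G$ and all $Y$. By (1) and naturality, the same holds for every $X$ in the fusion subcategory $\langle\mathcal G\rangle$. Since $J$ is braided, also $J_{Y,X}=1$ for such $X$.

The descending steps above show that $\langle\mathcal G\rangle=\mathcal C$ outside types B and D. In those two types it is the non-spinor part of a $\mathbb Z_2$-grading, and we need one more observation.

**Lemma 6.** Let a fusion category be faithfully graded by a group, and let $X$ be simple. Suppose that $u_Y\in\operatorname{End}(X\otimes Y)$ is natural in $Y$, and that $u_{Y\otimes Z}=u_Y\otimes1$ whenever $Z$ has trivial degree. Then, for homogeneous $Y$, the map $u_Y$ is a scalar depending only on $\deg Y$.

*Proof.* Let $Y,Y'$ be nonzero objects of the same degree. Choose $i:\mathbf 1\to Y\otimes Y^*$ with a left inverse $p$. Naturality and $u_{Y\otimes Y^*\otimes Y'}=u_Y\otimes1$ give
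$$u_{Y'}=\big[(1_X\otimes p)(u_Y\otimes1_{Y^*})(1_X\otimes i)\big]\otimes1_{Y'}.$$
The bracket lies in $\operatorname{End}X=\mathbb C$ and does not depend on $Y'$. ∎

By (1), Lemma 6 applies to $u_Y=J_{X,Y}$. Since $J$ is braided, the resulting scalars are symmetric in $X$ and $Y$. So $J$ is pulled back from a 2-cocycle on $\mathbb Z_2$, which is a coboundary. This proves the first assertion of Theorem 1.

### 3.6. Arbitrary soft autoequivalences

For an arbitrary soft $J$, the formula $c'_{X,Y}=J_{Y,X}^{-1}c_{X,Y}J_{X,Y}$ defines a second braiding. If $M\otimes M$ is multiplicity-free, then $c'_{M,M}=c_{M,M}$. The hexagon axioms then give $c'=c$ on $\langle M\rangle$.

Unless $\mathfrak g=D_r$ with $r$ even, one such $M$ generates $\mathcal C$. We can take a minuscule weight, or the highest short root for $G_2,F_4,E_8$. (The category $\mathcal C(E_8,1)$ is trivial.) So $J$ is braided, and hence trivial.

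For $D_r$ with $r$ even, each of the three minuscule weights generates $\mathcal C_0$ together with its own graded component. This is clear for $k=1$. For $k\ge2$, its square contains the adjoint representation. The adjoint representation generates $\mathcal C_0$, because every nonzero dominant $\nu\in Q$ remains dominant after subtracting some positive root [St].

Thus $u=c^{-1}c'$ is the identity when one argument has trivial degree, or when the two degrees agree. By Lemma 6 and the hexagon axioms, $u$ is an alternating bicharacter of $P/Q$. Every alternating bicharacter arises in this way from a unique class in $H^2(P/Q,\mathbb C^\times)$. Dividing $J$ by the corresponding cocycle makes it braided, and hence trivial. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Injectivity follows from Theorem 1. Surjectivity in types A, B, C and G is proved in [EM]. So let $\mathfrak g$ be of type D, E or F.

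Let $\phi$ be a homomorphism from $P/Q$ to the group of invertible objects. When the map $\pi_\phi(\lambda)=\phi(\deg\lambda)\otimes\lambda$ is bijective, it lies in $\mathcal A$. Call a product of a Dynkin diagram automorphism and such a $\pi_\phi$ *standard*.

Gannon's theorem [G, §3] says that all elements of $\mathcal A$ are standard, except for $D_r$ at level 2 with $r>4$ and five further cases. In those five cases $\mathcal A$ is cyclic:

| $(\mathfrak g,k)$ | Order of $\mathcal A$ | A generator acts by |
|---|---|---|
| $(E_7,3)$ | 3 | $\omega_1\mapsto2\omega_7\mapsto\omega_3$ |
| $(E_8,4)$ | 2 | $\omega_8\leftrightarrow\omega_3$ |
| $(E_8,5)$ | 2 | $\omega_1\leftrightarrow2\omega_8$ |
| $(F_4,3)$ | 2 | $\omega_4\leftrightarrow\omega_2$, fixing $2\omega_4$ |
| $(F_4,4)$ | 4 | $\omega_4\mapsto\omega_1\mapsto2\omega_1\mapsto4\omega_4$ |

We also use two published results.

**Subcategories** [S]. For $k\ne2$, a fusion subcategory of $\mathcal C$ is either pointed or a sum of components of the $P/Q$-grading.

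**Gluing** ([DNO, §3], with [HKL]). Let a holomorphic VOA be a conformal extension of $U_1\otimes U_2$, where the $U_i$ are strongly rational and their nonvacuum simple modules have positive conformal weights. Let $A_1$ and $A_2$ be the commutants of $U_2$ and $U_1$. Then $\operatorname{Rep}A_1\simeq(\operatorname{Rep}A_2)^{\rm rev}$. Up to duals, this equivalence matches the modules that are paired in the extension.

### 4.1. Standard automorphisms

Diagram automorphisms act on $L_k(\mathfrak g)$, so they have braided lifts.

Suppose that
$$\theta_j^{\operatorname{ord}j}=1\quad\text{for every }j\in\operatorname{im}\phi.\tag{3}$$
This is the usual criterion for the pointed braided subcategory on $\operatorname{im}\phi$ to have trivial associator. So $\phi$ extends to a monoidal functor. Using the braiding, $X\mapsto\phi(\deg X)\otimes X$ becomes a tensor functor lifting $\pi_\phi$. This is the simple current construction; compare [EM].

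This functor changes the braiding by scalars depending only on degrees, and these form a bicharacter $\beta$ of $P/Q$. Therefore
$$\theta_{\pi_\phi\lambda}=\beta(\deg\lambda,\deg\lambda)\,\theta_\lambda.$$
If $\pi_\phi\in\mathcal A_\theta$, then $\beta$ is alternating. A 2-cocycle on $P/Q$ cancels it and gives a braided lift.

It remains to examine (3). The nontrivial invertible objects have $h=2k/3$ for $E_6$, $h=3k/4$ for $E_7$, and $h=k/2,\ rk/8,\ rk/8$ for $D_r$. When $k$ is odd, bijectivity of $\pi_\phi$ forces $\phi=1$ for $E_7$, and forces $\operatorname{im}\phi\subseteq\langle k\omega_1\rangle$ for $D_r$ with $r$ odd. So (3) can fail only for $D_r$ with $r\equiv2\pmod4$ and $k$ odd.

In that case $j_v=k\omega_1$ is the only nontrivial invertible object generating a subcategory with trivial associator. Every tensor autoequivalence must therefore fix it. Diagram automorphisms fix it, as do all elements of $\mathcal A_\theta$.

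Conversely, suppose that $\pi_\phi$ fixes $j_v$. Then it permutes the two spinor currents. Since the invertible objects represent all degrees, $\operatorname{im}\phi\subseteq\langle j_v\rangle$, and (3) holds. This settles all standard automorphisms and gives case 1.

### 4.2. Type $D_r$ at level 2, with $r>4$

There are four invertible objects, the objects $\lambda^a=\Lambda^a\mathbb C^{2r}$ of dimension 2 for $0<a<r$, and four spinors of dimension $\sqrt r$. We read $a$ modulo $2r$ and up to sign. The $\lambda^a$ fuse like dihedral characters, and
$$h_{\lambda^a}=\frac{a(2r-a)}{4r},\qquad \theta_S=\pm e^{2\pi i(2r-1)/16}\quad\text{for each spinor }S.$$
Any $\pi\in\mathcal A$ acts by $\lambda^a\mapsto\lambda^{ma}$ for some unit $m$ modulo $2r$. If $\pi\in\mathcal A_\theta$, then $m^2\equiv1\pmod{4r}$.

**Automorphisms with $m=1$ are standard.** Such a $\pi$ fixes $j_v=2\omega_1$ and is determined by its action on the four spinors. This action commutes with tensoring by $j_v$ and with duality. That leaves at most eight possibilities for even $r$, and four for odd $r$. All are generated by the diagram automorphism and the $\pi_\phi$ with $\operatorname{im}\phi\subseteq\langle j_v\rangle$.

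**The congruence is necessary.** Pulling back the braiding along a lift of $\pi$ gives a tensor section
$$s:\mathcal C\to\mathcal Z(\mathcal C)=\mathcal C\boxtimes\mathcal C^{\rm rev}$$
of the forgetful functor. If $s(\lambda)=A\boxtimes B$, then $A\otimes B=\lambda$ and $\theta_{\pi\lambda}=\theta_A/\theta_B$.

For $\lambda=\lambda^1$, dimensions force $A$ or $B$ to be invertible. The double braiding of an invertible object with $\lambda^1$ is $\pm1$. If $B$ is invertible, we get $\theta_{\lambda^m}=\pm\theta_{\lambda^1}$, and so $m^2\equiv1\pmod{2r}$.

Suppose instead that $A$ is invertible. Then $m^2\equiv-1\pmod{2r}$, so $r$ is odd and a spinor $S$ generates $\mathcal C$. The second factor of $s(S)$ cannot be invertible, since otherwise $B$ would be. By dimensions, its first factor is invertible. It follows that $\theta_{\pi S}\theta_S$ is a fourth root of unity. But the formula above makes it a primitive eighth root, a contradiction.

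**Braided lifts exist when $m^2\equiv1\pmod{4r}$.** Write $2r=n_1n_2$ with coprime factors, where $m\equiv1\pmod{n_1}$ and $m\equiv-1\pmod{n_2}$. Let $K=A_{2r-1}$. The conformal embedding $\mathfrak{so}_{2r}\subset\mathfrak{sl}_{2r}$ identifies $L_2(D_r)$ with $V_K^+$, and $\lambda^a$ with $V_{K+a}$.

The discriminant form of $K$ splits into parts of orders $n_1$ and $n_2$. Choose positive definite even lattices $L_1,L_2$ with the opposite forms [N]. Put $L=L_1\oplus L_2$, and glue $K\oplus L$ to an even unimodular lattice $\Gamma$.

The orbifold of $V_\Gamma$ by $-1$ is holomorphic [EMS]. Its untwisted part pairs $V_K^+$ only with $V_L^+$ and conversely, and it pairs $V_{K+a}$ with $V_{L+a}$. Its twisted part involves only twisted-type modules of both factors. Gluing therefore gives $\mathcal C\simeq(\operatorname{Rep}V_L^+)^{\rm rev}$.

The isometry $(1,-1)$ of $L$ induces an automorphism of $V_L^+$ sending $V_{L+a}$ to $V_{L+ma}$. So $\mathcal C$ has a braided autoequivalence with multiplier $m$. Every element of $\mathcal A$ with this multiplier differs from it by a standard automorphism, and §4.1 applies.

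**The remaining multipliers.** If $m^2\equiv1+2r\pmod{4r}$, then $4\mid r$, since odd squares are $1$ modulo 8. Choose $\phi$ taking the vector class to $2\omega_r$. Then $\pi_\phi$ lifts and has multiplier $r-1$, whose square is also $1+2r$ modulo $4r$. Composing with it reduces to the previous case. This gives case 2.

### 4.3. The exceptional obstructions

**Lemma 7.** Let $\mathcal B$ be a non-pointed modular category with no proper nontrivial fusion subcategory. Every tensor autoequivalence of $\mathcal B$ preserves or reverses the braiding.

*Proof.* The pulled-back braiding gives a section $s:\mathcal B\to\mathcal B\boxtimes\mathcal B^{\rm rev}$. Its image contains a noninvertible simple object $A\boxtimes B$. It therefore contains $(A\otimes A^*)\boxtimes\mathbf 1$ and $\mathbf 1\boxtimes(B\otimes B^*)$. So the image meets one factor nontrivially, and hence equals that factor. ∎

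By [S], the lemma applies to $\mathcal C_0$ in all five exceptional cases. For $(E_7,3)$, the category $\mathcal C_0$ is modular because it is the centraliser of a semion. Thus a liftable $\pi$ satisfies
$$C(\pi\lambda)\equiv\pm C(\lambda)\pmod{2\kappa}\qquad(\lambda\in\mathcal C_0).$$
The generators for $(E_7,3)$, $(E_8,5)$ and $(F_4,4)$ violate this condition:
$$60\not\equiv\pm36\pmod{42},\qquad124\not\equiv\pm96\pmod{70},\qquad18\not\equiv\pm12\pmod{26}.$$
These generators and their inverses neither lift nor preserve twists. This gives cases 3 and 4. Three lifts remain to be constructed.

### 4.4. The exceptional lifts

**$F_4$ at level 3.** Its fusion ring is that of $G_2$ at level 4 [G, Theorem 5.1]. Martirosyan and Wenzl prove that a ribbon category with this ring is equivalent to the $G_2$ quantum group fusion category with $q^2$ a primitive 24th root of unity [MW, Main Theorem (b)].

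So $\mathcal C(F_4,3)$ is a Galois conjugate of $\mathcal C(G_2,4)$, which has a non-soft autoequivalence [EM]. Hence the generator of $\mathcal A$ lifts. It fixes $2\omega_4$, whose twist $e^{2\pi i\cdot13/12}$ is not real. By Lemma 7 the lift is braided.

**$E_8$ at level 4.** Put $[n]=\sin(n\pi/34)/\sin(\pi/34)$. The quantum Weyl formula gives the following dimensions.

| $0$ | $2\omega_1$ | $2\omega_8$ | $\omega_6$ | $\omega_1$ | $\omega_2$ | $\omega_7$ | $\omega_1+\omega_8$ | $\omega_8$, $\omega_3$ |
|---|---|---|---|---|---|---|---|---|
| $1$ | $[3]$ | $[5]$ | $[7]$ | $[9]$ | $[11]$ | $[13]$ | $[15]$ | $[17]/2$ |

Let $X=2\omega_1$. The only way to write $[3]^2-1\approx7.80$ as a sum of nonunit dimensions is $[3]+[5]$. So $X\otimes X=\mathbf 1\oplus X\oplus(2\omega_8)$.

The vertex $\mathbf 1\to X^{\otimes3}$ is rotation invariant, because it spans a one-dimensional invariant space in a ribbon category. By unitarity it generates a nondegenerate trivalent category $\mathcal T$, with $\dim\operatorname{Hom}(\mathbf 1,X^{\otimes4})\le3$. By [MPS, Theorem A], such a category with loop value $[3]$ is quantum $SO(3)$. Thus the idempotent completion of $\mathcal T$ is the integer-spin part of $\mathcal C(\mathfrak{sl}_2,32)$.

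The category $\mathcal T$ contains all of $\operatorname{End}(X\otimes X)$, so it inherits the braiding. Since $X$ generates $\mathcal C$ by [S], the functor $\mathcal T\to\mathcal C$ is a modularisation. By uniqueness of modularisation [B], $\mathcal C$ is the de-equivariantisation of $\mathcal T$ by its transparent subcategory.

That subcategory is nontrivial, since the two ranks are 17 and 10. It therefore consists of spins 0 and 16. The resulting braided $\mathbb Z_2$-action on $\mathcal C$ exchanges the two summands of spin 8. This lifts the generator of $\mathcal A$.

**$F_4$ at level 4.** The element of order 2 in $\mathcal A$ inverts the non-real twist of $\omega_4$, so it is not in $\mathcal A_\theta$. The braid-reversing autoequivalence of Theorem 3 is not soft. By §4.3 it must lift this element. Theorem 2 therefore follows from Theorem 3. ∎

## 5. Proof of Theorem 3

### Step 1. A lattice and a group

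Let $R=A_2^4\oplus E_6^4$. The discriminant forms of $A_2$ and $E_6$ are $x^2/3$ and $-x^2/3$ on $\mathbb F_3$. Let $\mathsf H$ be the character table of $\mathbb Z_2^2$. Since $\mathsf H^T\mathsf H=4\equiv1\pmod3$, the glue group
$$\{(x,\mathsf Hx):x\in\mathbb F_3^4\}$$
defines an even unimodular lattice $\Lambda\supset R$ of rank 32. A new root would require both $x$ and $\mathsf Hx$ to have Hamming weight one, which is impossible. So $(V_\Lambda)_1=\mathfrak{sl}_3^4\oplus\mathfrak e_6^4$.

Let a sign act on $V_{A_2}$ by the lift of $-1$, and on $V_{E_6}$ by the diagram automorphism. The fixed Lie algebras are $\mathfrak{sl}_2$ at level 4 and $\mathfrak f_4$ at level 1. Both involutions negate the discriminant group. Signed permutation matrices then act on $V_{A_2}^{\otimes4}$ and on $V_{E_6}^{\otimes4}$.

The orthogonal matrix $\mathsf H/2$ preserves the $D_4$ root system, so it normalises $W=W(D_4)$. Let $w\in W$ act on $V_R$ by $(w,\mathsf Hw\mathsf H^{-1})$. This preserves the glue group. The extensions of these automorphisms to $V_\Lambda$ form an extension $\widetilde W$ of $W$ by $\mathbb Z_3^4$.

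The diagonal matrices form a normal subgroup $\mathbb Z_2^3$ of $W$. Let $G\cong\mathbb Z_2^3$ be a Sylow 2-subgroup of its preimage. Its elements $g_I$ are indexed by the even subsets $I\subseteq\{1,2,3,4\}$. By the Frattini argument, the normaliser of $G$ in $\widetilde W$ induces every permutation of the four indices.

On the $E_6$ factors, $g_I$ acts as plus or minus a double transposition if $|I|=2$, and as the overall sign if $|I|=4$. Hence
$$(V_\Lambda^G)_1=\mathfrak{sl}_2^4\oplus\mathfrak f_4,$$
with every summand at level 4.

### Step 2. The twisted modules

Let $g=g_I\ne1$. Its fixed sublattice $R^g$ has rank 16. It is $A_2^2\oplus(\sqrt2E_6)^2$ if $|I|=2$, and $D_4^4$ if $|I|=4$.

The involution $g$ fixes $e^\alpha$ for all $\alpha\in R^g$. Since $[\Lambda^g:R^g]$ is odd, the same holds for all $\alpha\in\Lambda^g$. So the graded trace of $g$ is $\Theta_{\Lambda^g}(\tau)/\eta(2\tau)^{16}$. Applying $\tau\mapsto-1/\tau$ gives the character of the irreducible twisted module $T_I$ [EMS]:
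$$\frac{2^8}{\sqrt{\det\Lambda^g}}\,\frac{\Theta_{(\Lambda^g)^*}(\tau)}{\eta(\tau/2)^{16}}.$$

Because $\Lambda$ is unimodular, $\det\Lambda^g$ is a power of 2. It equals the 2-part of $\det R^g$, which is $2^{12}$ or $2^8$. Thus $T_I$ has lowest weight 1, and $\dim(T_I)_1=2^{|I|}$.

The unique irreducible twisted $V_{A_2}$-module is the sum of the level-4 $\mathfrak{sl}_2$-modules of spins $\frac12$ and $\frac32$. So for $i\in I$, the $i$-th copy of $\mathfrak{sl}_2$ has no invariants in $T_I$. Comparing dimensions gives
$$(T_I)_1=\bigotimes_{i\in I}\mathbb C^2,\tag{4}$$
with the other simple summands of $(V_\Lambda^G)_1$ acting trivially.

### Step 3. The orbifold

The VOA $V_\Lambda^G$ is strongly rational [CM]. Its module category is $\mathcal Z(\operatorname{Vec}_G^\omega)$ for some $\omega$, and the objects supported at $g_I$ are the summands of $T_I$ [DNR]. Their weights lie in $\frac12\mathbb Z$, so $\omega$ restricts trivially to every subgroup of order 2.

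The group $H^3(\mathbb Z_2^3,\mathbb C^\times)\cong\mathbb Z_2^7$ has a basis given by the mod 2 cup products $x_i^3$, $x_ix_j^2$ for $i<j$, and $x_1x_2x_3$. Restriction to $\langle g\rangle$ evaluates these monomials at $g$. The seven resulting functions are linearly independent, so $\omega$ is trivial.

The simple $V_\Lambda^G$-modules therefore form the group $G\times\widehat G$, with quadratic form $\theta(g,\chi)=\chi(g)$. By (4), exactly one summand $e_I$ of $T_I$ has nonzero weight-one space. It satisfies $\theta(e_I)=1$.

The product $\chi=e_{12}e_{13}e_{23}$ lies in $\widehat G$ and is invariant under the 3-cycle $(123)$. It takes equal values on $g_{12},g_{13},g_{23}$. These three elements have product 1, so the common value is 1. Therefore
$$\theta(e_{12}e_{13})=\theta(\chi e_{23})=\chi(g_{23})\,\theta(e_{23})=1.$$
By symmetry, the same holds for the other two pairs among $e_{12},e_{13},e_{14}$. So these three modules generate an isotropic subgroup $D$ of order 8. By [EMS], the direct sum $\mathcal H=\bigoplus_{e\in D}e$ is a holomorphic VOA of central charge 32.

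### Step 4. The weight-one Lie algebra

By [DM], $\mathcal H_1$ is reductive and its simple ideals generate integrable affine VOAs. By (4), $\mathcal H_1=\mathfrak f_4\oplus\mathfrak l$, and a Cartan subalgebra of $\mathfrak{sl}_2^4$ is self-centralising in $\mathfrak l$. The roots of $\mathfrak l$ are
$$\pm2\epsilon_i\qquad\text{and}\qquad\sum_{i\in I}\pm\epsilon_i\quad(e_I\in D).$$
They include $\pm\epsilon_1\pm\epsilon_j$, and hence, by reflection, all $\pm\epsilon_i\pm\epsilon_j$. So $\mathfrak l$ has type $C_4$ or $F_4$. In either case the roots $2\epsilon_i$ are long, so $\mathfrak l$ has level 4 and central charge 16.

Thus $U=L_4(\mathfrak f_4)\otimes L_4(\mathfrak l)$ has central charge 32. By modularity, $\operatorname{ch}_{\mathcal H}(it)/\operatorname{ch}_U(it)$ stays bounded as $t\to0^+$. So the commutant of $U$ is finite-dimensional. Since $L_{-1}$ is injective in positive weights, the commutant is $\mathbb C\mathbf 1$. Hence $U\subset\mathcal H$ is conformal.

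### Step 5. The commutant of $\mathfrak l$

Let $A\supseteq L_4(\mathfrak f_4)$ be the commutant of $L_4(\mathfrak l)$. We claim that $A=L_4(\mathfrak f_4)$. The sixteen level-4 weights of $F_4$ have
$$C=0,12,18,24,26,32,36,39,40,42,46,48,52,54,56,60.$$
Since $2\kappa=26$, the only nonzero weights with integral $h$ are $\alpha=2\omega_4$, with $h=1$, and $\beta=\omega_2+\omega_4$, with $h=2$. As $A_1=\mathfrak f_4$, the weight $\alpha$ does not occur in $A$.

Consider the modular invariant $Z_{\lambda\mu}=\sum_M[M:\lambda][M:\mu]$, where $M$ runs over the simple $A$-modules. It is symmetric, and $Z_{0\mu}=[A:\mu]$. It commutes with the $S$-matrix, so Galois symmetry [G, (2.3)] gives
$$Z_{\sigma\lambda,\sigma\mu}=\pm Z_{\lambda\mu},$$
where $\sigma\lambda+\rho$ is affine Weyl conjugate to $3(\lambda+\rho)$. In orthonormal coordinates,
$$\rho=\tfrac12(11,5,3,1),\qquad\alpha+\rho=\tfrac12(15,5,3,1),\qquad\beta+\rho=\tfrac12(17,7,5,1).$$
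Now $3\rho-13(1,1,0,0)$ is Weyl conjugate to $\alpha+\rho$, and $3(\beta+\rho)-13(2,1,1,0)$ is Weyl conjugate to $\rho$. So $\sigma0=\alpha$ and $\sigma\beta=0$. Therefore
$$[A:\beta]=Z_{0\beta}=\pm Z_{\alpha0}=0,$$
which proves the claim.

Gluing now identifies $\mathcal C(F_4,4)^{\rm rev}$ with the module category of a conformal extension of $L_4(\mathfrak l)$. The twist of $\omega_4$ has order 13, whereas all twists of $\mathcal C(C_4,4)$ have order dividing 36. So $\mathfrak l=\mathfrak f_4$.

A proper extension strictly lowers the global dimension, so the extension is trivial. We conclude that $\mathcal C(F_4,4)^{\rm rev}\simeq\mathcal C(F_4,4)$. ∎
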